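\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ro}{\mathring R}
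\newcommand{\bl}{\bar\lambda}
\allowdisplaybreaks[2]

\begin{document}

\title[Ancient Ricci flows and curvature of the second kind]{Sharp pinching of the curvature operator of the second kind for ancient Ricci flows and solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~Li conjectured that a closed manifold is diffeomorphic to a spherical space form if a partial sum of the eigenvalues of its curvature operator of the second kind, divided by their average, exceeds the value on the round cylinder. We prove the corresponding rigidity statement for ancient Ricci flows and gradient shrinking solitons, with the sharp constant, in dimensions $n\ge500$ and for sums of at most $n/100$ eigenvalues. Under uniform pinching, a complete ancient solution has constant curvature. At the threshold, the cylinder and its quotients are the only further shrinking solitons. The hypotheses allow negative isotropic curvature, and we assume neither a curvature bound nor noncollapsing.
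\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sphere theorems ask which pointwise conditions on the curvature tensor single out the spherical space forms. Since the work of Hamilton \cite{Ham82,Ham86}, Ricci flow has answered this for positive curvature operator \cite{BW}, for quarter-pinching \cite{BS}, and more generally for manifolds $M$ such that $M\times\R$ has positive isotropic curvature \cite{Brendle}. The curvature tensor also acts on traceless symmetric two-tensors. This action $\Ro$ is called the curvature operator of the second kind, and its relation to Ricci flow is less well understood.

Nishikawa \cite{Nishikawa} conjectured that a closed manifold with $\Ro>0$ is diffeomorphic to a spherical space form. Cao, Gursky, and Tran \cite{CGT} proved this under two-positivity. The hypothesis was weakened to three-positivity by Li \cite{LiThree} and to $\frac{10}3$-positivity by Cheng and Wang \cite{CWSphere}. Each of these proofs is a reduction to \cite{Brendle}. Li \cite{LiPIC} also showed that $4\frac12$-positivity implies positive isotropic curvature, for which a classification is now available in all dimensions \cite{BT}.

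Conditions involving a number of eigenvalues comparable to the dimension have been treated by the Bochner technique. Nienhaus, Petersen, and Wink \cite{NPW} proved a homology sphere theorem under $\frac{n+2}2$-positivity. For rigidity results of this type, in particular for Einstein metrics, see Dai and Fu \cite{DF}, Cheng and Wang \cite{CWEinstein}, and Li and Petersen \cite{LP}. These rigidity arguments rely on the vanishing of the divergence of the curvature tensor, which need not hold on a Ricci soliton.

Ancient solutions and solitons have been classified under positivity conditions of the first type. Brendle, Huisken, and Sinestrari \cite{BHS} showed that a closed ancient solution satisfying a uniform version of the condition in \cite{Brendle} has constant curvature, and Yokota \cite{Yokota} treated complete solutions. For isotropic curvature, see \cite{ChoLi,PICsoliton}.

Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $\Ro$, where $N=(n-1)(n+2)/2$. Their average is $\bl=\scal/(n(n-1))$. For real $\alpha\in[1,N)$, put
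\[
 \Lambda_\alpha=\lambda_1+\dots+\lambda_{\lfloor\alpha\rfloor}+(\alpha-\lfloor\alpha\rfloor)\lambda_{\lfloor\alpha\rfloor+1}.
\]
For $0\le\theta\le1$, we consider the cone of algebraic curvature tensors
\begin{equation}\label{eq:cone}
 \cC_\alpha(\theta)=\{R:\Lambda_\alpha\ge-\theta\bl\}.
\end{equation}
Thus $\cC_\alpha(0)$ consists of the tensors for which $\Ro$ is $\alpha$-nonnegative. These cones were introduced, with a different normalization of $\theta$, by Li \cite{LiNew}. For $1\le\alpha\le n$, he conjectured that a closed manifold with $\Lambda_\alpha>-\bl$ is diffeomorphic to a spherical space form. He obtained differentiable sphere theorems in dimensions three and four, and a homology sphere theorem in higher dimensions. Two examples, verified in Appendix~\ref{app:examples}, explain the constant and the difficulty.

\begin{example}\label{ex:cylinder}
For $1\le\alpha\le n$ and $2\le m\le n-1$, the cylinder $S^m\times\R^{n-m}$ satisfies
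\[
 \Lambda_\alpha=-\frac{(n-1)(n-m)}m\,\bl .
\]
In particular, $S^{n-1}\times\R$ lies on the boundary of $\cC_\alpha(1)$, and the other cylinders lie outside this cone.
\end{example}

\begin{example}\label{ex:nonPIC}
For $n\ge5$, there is an algebraic curvature tensor which belongs to $\cC_\alpha(1/5)$ for every $\alpha$ and has negative isotropic curvature on some four-frame.
\end{example}

Thus the results based on isotropic curvature do not cover \eqref{eq:cone}. A necessary step in any approach to the conjecture by Ricci flow is to determine the solitons and ancient solutions in these cones. We do this in high dimensions. Throughout the paper, manifolds are connected, and a Ricci flow is called complete if all its time slices are complete.

\begin{mainthm}\label{thm:A}
Let $n\ge500$, $1\le\alpha\le n/100$, and $0\le\theta<1$. Let $(M^n,g(t))$, $t\in(-\infty,t_*)$, be a complete Ricci flow whose curvature tensor lies in $\cC_\alpha(\theta)$ at every point and time. Then each $g(t)$ has constant nonnegative sectional curvature. In particular, this holds if $\Ro$ is $\frac n{100}$-nonnegative.
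\end{mainthm}

By Example~\ref{ex:cylinder}, the condition $\theta<1$ is optimal for every $\alpha$ in this range. For solitons we also treat the limiting case.

\begin{mainthm}\label{thm:B}
Let $n\ge500$ and $1\le\alpha\le n/100$. Let $(M^n,g,f)$ be a complete gradient shrinking Ricci soliton whose curvature tensor lies in $\cC_\alpha(1)$ at every point. Then
\begin{enumerate}[label=(\roman*)]
\item $(M,g)$ is isometric to a finite quotient of $\R^n$, a round sphere $S^n$, or a round cylinder $S^{n-1}\times\R$.
\item If $\Lambda_\alpha>-\bl$ at some point, then $(M,g)$ is a spherical space form.
\end{enumerate}
\end{mainthm}

Theorem~\ref{thm:B}(ii) proves Li's conjecture for shrinking solitons in the stated range of $n$ and $\alpha$. We do not prove the conjecture for arbitrary closed manifolds: our hypothesis is imposed at all times, and we make no claim that it is preserved by the flow. The numbers $500$ and $100$ have not been optimized.

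The proof has three steps, each of which applies the maximum principle on the set of curvature tensors left by the previous one. Normalize so that $\bl=1$. The first step uses Hamilton's quotient $|\Ric|^2/\scal^2$ from \cite{Ham82}, and bounds the squared norm of the traceless Schouten tensor by approximately $\alpha$. In the second step, we combine this bound with \eqref{eq:cone} to estimate the cubic term in the evolution of the Weyl tensor $W$. This gives $|W|\le0.15\,n$.

These bounds still allow the cylinders $S^m\times\R^{n-m}$ with $n-m$ up to about $\alpha$, all of which are self-similar. Hence the last step requires an inequality which is exact on all these cylinders at once. We use the quotient
\[
 \Psi=\frac{|R|^2}{|\Ric|^2}.
\]
We compare $R$ with a multiple of $\Ric\wedge\Ric$, chosen to agree with $R$ on every cylinder. In Section~\ref{sec:quotient}, we show that all first-order terms in the reaction term of $\Psi$ cancel, and that two negative squares dominate what remains. Cones in high dimensions which are defined by norms of curvature components and contain several cylinders were proposed in unpublished work of B\"ohm and Wilking; we use no result about them.

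Section~\ref{sec:max} contains the maximum principle. Its localization follows B.-L.~Chen \cite{Chen}; compare \cite{Yokota,ChoLi}. Section~\ref{sec:cones} contains the estimates for the first two steps. The theorems are proved in Sections~\ref{sec:ancient} and~\ref{sec:soliton}. In the limiting case we use a weighted integration of the kind introduced by Ni and Wallach \cite{NW}.

\section{A maximum principle for ancient solutions}\label{sec:max}

In this section, we fix our conventions and reduce scale-invariant estimates on complete ancient solutions to algebraic inequalities.

\subsection{Notation and evolution equations}
We regard an algebraic curvature tensor on $\R^n$ as a self-adjoint operator on $\Lambda^2\R^n$, with $\ip{R(e_i\wedge e_j)}{e_k\wedge e_l}=R_{ijkl}$ in an orthonormal basis, so that the unit sphere corresponds to the identity $I$. We use the inner product $\ip RU=\tr(RU)=\frac14R_{ijkl}U_{ijkl}$. Two-tensors are identified with matrices and carry the Hilbert--Schmidt norm, and $g$ denotes the identity matrix. For symmetric $A,B$, set
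\[
 (A\wedge B)(v\wedge w)=\tfrac12(Av\wedge Bw+Bv\wedge Aw).
\]
If $A$ and $B$ commute, then $|A\wedge B|\le|A||B|/\sqrt2$. For any matrix $A$, put $(R*A)_{ij}=R_{ikjl}A_{kl}$. For symmetric $A,B$, we have
\begin{equation}\label{eq:wedge}
 \ip{R*A}B=2\ip R{A\wedge B},\qquad R*g=\Ric(R),\qquad \Ric(A\wedge A)=(\tr A)A-A^2.
\end{equation}
Let $\widehat R$ be the operator $A\mapsto R*A$ on $\Sym^2(\R^n)$. The curvature operator of the second kind is given by
\[
 \Ro(\varphi,\varphi)=-\ip{\widehat R\varphi}\varphi\qquad(\varphi\in\Sym^2_0(\R^n)),
\]
where $\Sym_0^2$ denotes the traceless symmetric tensors.

Along Ricci flow, $(\nabla_t-\Delta)R=2Q(R)$, where
\begin{equation}\label{eq:Q}
 Q(R)_{ijkl}=\tfrac12R_{ijab}R_{klab}+R_{iakb}R_{jalb}-R_{ialb}R_{jakb}.
\end{equation}
We write $Q(R,U)$ for the associated symmetric bilinear map. The following facts are standard \cite{Ham86,Huisken,BW}. The trilinear form $\ip{Q(R,U)}{U'}$ is symmetric, and
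\begin{equation}\label{eq:RicQ}
 \Ric(Q(R))=R*\Ric(R),\qquad \scal(Q(R))=|\Ric(R)|^2.
\end{equation}
If $R$ is diagonal in the basis $e_i\wedge e_j$, with eigenvalues $K_{ij}$, then so is $Q(R)$, with eigenvalues
\begin{equation}\label{eq:diagonal}
 K_{ij}^2+\sum_{l\ne i,j}K_{il}K_{jl}.
\end{equation}

Let $x(U)$ and $y(U)$ be the largest eigenvalues of $U$ and $\widehat U$, respectively.

\begin{lemma}\label{lem:cubic}
For algebraic curvature tensors $E$ and $U$, we have $\tr\widehat E^2=3|E|^2$ and
\begin{equation}\label{eq:cubic}
 \ip{Q(E)}U=\tfrac32\tr(E^2U)+\tfrac12\tr(\widehat E^2\widehat U).
\end{equation}
Consequently,
\begin{equation}\label{eq:cubic-bound}
 \ip{Q(E)}U\le\tfrac32\bigl(x(U)+y(U)\bigr)|E|^2\le4.1\,|U||E|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the operator $A\mapsto E*A$ on all matrices. If $A$ is skew-symmetric, the first Bianchi identity gives $(E*A)_{ij}=\frac12E_{ijkl}A_{kl}$. Hence $\mathcal E=\widehat E\oplus E$. Since $\tr\mathcal E^2=4|E|^2$, we obtain $\tr\widehat E^2=3|E|^2$. By \eqref{eq:Q},
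\[
 \ip{Q(E)}E=\tr E^3+\tfrac12E_{ijkl}E_{iakb}E_{jalb}=\tr E^3+\tfrac12\tr\mathcal E^3=\tfrac32\tr E^3+\tfrac12\tr\widehat E^3.
\]
Polarization proves \eqref{eq:cubic}. Finally, $x(U)\le|U|$ and $y(U)\le\sqrt3\,|U|$, which gives \eqref{eq:cubic-bound}.
\end{proof}

We call $R$ \emph{normalized} if $\bl=1$. For a normalized tensor, we always use the notation
\begin{equation}\label{eq:notation}
 h=\frac{\Ric}{n-1}=g+T,\qquad S=\frac{n-1}{n-2}T,\qquad p=\frac{|h|^2}n=1+\frac{|T|^2}n,\qquad\rho=(n-1)p.
\end{equation}
Then $T$ is traceless, $R=I+2S\wedge g+W$, and
\begin{equation}\label{eq:norms}
 |R|^2=\frac{n(n-1)}2+\frac{(n-1)^2}{n-2}|T|^2+|W|^2,\qquad|\Ric|^2=(n-1)^2(n+|T|^2).
\end{equation}
By \eqref{eq:RicQ}, $\bl(Q(R))=\rho$. Thus $Q(R)-\rho R$ is tangent to the affine space $\{\bl=1\}$. For a smooth function $u$ on this space, we write
\[
 \dot u(R)=Du(R)[Q(R)-\rho R].
\]

\subsection{The maximum principle}
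Let $\cK$ be a compact $O(n)$-invariant set of normalized tensors. We say that a Ricci flow \emph{takes values in $\cK$} if, at every point and time, either $R=0$, or $\bl>0$ and $R/\bl\in\cK$. A smooth $O(n)$-invariant function $u$ on $\{\bl=1\}$ is \emph{admissible on $\cK$} if, for some $L>0$,
\[
 D^2u+L\,Du\otimes Du\ge0\qquad\text{at every point of }\cK.
\]
In particular, smooth invariant convex functions are admissible.

If $\phi$ is a $C^2$ function on $\{\bl=1\}$ and $F(R)=\bl\,\phi(R/\bl)$, then, with $Z'=Z-\bl(Z)R/\bl$,
\begin{equation}\label{eq:homogeneous}
 DF(R)[Q(R)]=\bl^2(\rho\phi+\dot\phi),\qquad D^2F(R)[Z,Z]=\bl^{-1}D^2\phi[Z',Z'].
\end{equation}
Here $\rho$, $\phi$, and the derivatives of $\phi$ are evaluated at $R/\bl$.

\begin{proposition}\label{prop:max}
Suppose that a complete ancient Ricci flow takes values in $\cK$. Let $u$ be admissible on $\cK$, and suppose that $\dot u<0$ on $\cK\cap\{u>u_0\}$. Then the flow takes values in $\cK\cap\{u\le u_0\}$.
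\end{proposition}

\begin{proof}
We may assume that $\max_\cK u>u_0$. Fix $u_1\in(u_0,\max_\cK u)$, and put $\phi=(u-u_1)_+^q$ for an integer $q\ge3$. On the compact set $\cK\cap\{u\ge u_1\}$, the function $\dot u$ has a negative upper bound. Hence, for sufficiently large $q$,
\[
 D^2\phi\ge0,\qquad\rho\phi+\dot\phi\le-\phi\qquad\text{on }\cK.
\]
Along the flow, set $F=\bl\,\phi(R/\bl)$ where $\bl>0$, and $F=0$ elsewhere. This function is continuous and nonnegative. Where it is positive, it is smooth, and \eqref{eq:homogeneous} gives
\begin{equation}\label{eq:riccati}
 (\partial_t-\Delta)F\le-2\bl^2\phi\le-cF^2,\qquad c=\frac2{\max_\cK\phi}.
\end{equation}

Fix $x_0\in M$ and $t_1<t_2<t_*$, and write $d=d_{g(t)}(x_0,\cdot)$. Choose $r_0>0$ such that $\Ric\le(n-1)r_0^{-2}$ on $B_{g(t)}(x_0,r_0)$ for $t\in[t_1,t_2]$. By \cite[Lemma~8.3(a)]{Perelman},
\[
 (\partial_t-\Delta)d\ge-\tfrac53(n-1)r_0^{-1}
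\]
in the barrier sense wherever $d>r_0$. Let $\psi_0$ be smooth and nonincreasing, equal to one on $[0,1]$ and to zero on $[2,\infty)$, with $|\psi_0'|^2\le C\psi_0$. For $r>r_0$, put $\psi=\psi_0(d/r)$ and $G=(t-t_1)\psi F$. By completeness, $G$ has compact support in $M\times[t_1,t_2]$. At a positive maximum, we may replace $d$ by a smooth upper barrier. There $\psi\nabla F=-F\nabla\psi$, and \eqref{eq:riccati} yields
\[
 0\le\psi F+(t-t_1)\left(-c\psi F^2+F(\partial_t-\Delta)\psi+2F\frac{|\nabla\psi|^2}\psi\right).
\]
Dividing by $F$, we obtain
\[
 c\max G\le1+C(n)(t_2-t_1)\left(\frac1{rr_0}+\frac1{r^2}\right).
\]
As $r\to\infty$, this gives $c(t_2-t_1)F(x_0,t_2)\le1$. Sending $t_1\to-\infty$ shows that $F\equiv0$. Thus $u(R/\bl)\le u_1$ wherever $\bl>0$, and it remains to let $u_1\downarrow u_0$.
\end{proof}

\section{Estimates for the Ricci and Weyl tensors}\label{sec:cones}

From now on, $n\ge500$ and $1\le\alpha\le n/100$. We first record the spectral information contained in the cone condition.

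\begin{lemma}\label{lem:spectral}
Every nonzero $R\in\cC_\alpha(1)$ has $\bl>0$, and the normalized tensors in $\cC_\alpha(\theta)$ form a compact set. If $R\in\cC_\alpha(1)$ is normalized, there is a nonnegative operator $\cN$ on $\Sym_0^2(\R^n)$ such that
\begin{equation}\label{eq:spectral}
 \Ro\ge-\alpha^{-1}\Id-\cN,\qquad\alpha^{-1}+\tr\cN\le1.001\,\alpha.
\end{equation}
\end{lemma}

\begin{proof}
Since $\alpha\bl\ge\Lambda_\alpha\ge-\bl$, we have $\bl\ge0$. If $\bl=0$, then $\Lambda_\alpha=\alpha\bl$, which forces all eigenvalues to be equal. Thus $\Ro=0$. Evaluating on $v\otimes w+w\otimes v$ for orthonormal $v,w$ shows that $R=0$.

Suppose that $\bl=1$, and let $\mu=\lambda_{\lfloor\alpha\rfloor+1}$. Then
\[
 0\le\sum_i(\mu-\lambda_i)_+=\alpha\mu-\Lambda_\alpha\le\alpha\mu+1.
\]
It follows that $\mu\ge-\alpha^{-1}$ and $N=\sum_i\lambda_i\ge(N-\alpha)\mu-1$, so $\mu\le1.001$. Let $\cN$ be the negative part of $\Ro+\alpha^{-1}\Id$. Its eigenvalues are $\bigl((\mu-\lambda_i)-(\mu+\alpha^{-1})\bigr)_+$. If $\cN\ne0$, we obtain
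\[
 \alpha^{-1}+\tr\cN\le(\alpha-1)\mu+1\le1.001\,\alpha.
\]
If $\cN=0$, \eqref{eq:spectral} is immediate. The eigenvalues of $\Ro$ are therefore bounded below and have fixed sum, which proves compactness.
\end{proof}

\subsection{The Ricci tensor}

\begin{proposition}\label{prop:Ricci}
Let $u=|S|^2$. If $R\in\cC_\alpha(1)$ is normalized and $u(R)>1.01\,\alpha$, then $\dot u(R)<0$.
\end{proposition}

\begin{proof}
The function $v=\frac12|T|^2=\frac12(|h|^2-n)$ is a positive multiple of $u$. By \eqref{eq:RicQ} and \eqref{eq:wedge},
\begin{align*}
 \dot v=\ip{R*h}h-\rho|h|^2
 &=n(n-1)+2(n-1)|T|^2-\Ro(T,T)-\frac{n-1}n(n+|T|^2)^2\\
 &=-\Ro(T,T)-\frac{n-1}n|T|^4\\
 &\le\left(1.001\,\alpha-\frac{(n-2)^2}{n(n-1)}|S|^2\right)|T|^2,
\end{align*}
where the last line uses \eqref{eq:spectral}. Since $(n-2)^2\ge0.994\,n(n-1)$, the assertion follows.
\end{proof}

\subsection{The Weyl tensor}
In this subsection, $R\in\cC_\alpha(1)$ is normalized and $|S|^2\le1.01\,\alpha$. In particular,
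\begin{equation}\label{eq:S}
 |S|^2\le0.0101\,n,\qquad|S|\le0.0045\,n.
\end{equation}
For traceless symmetric $\varphi$, \eqref{eq:wedge} gives $\Ro(\varphi,\varphi)=|\varphi|^2+2\tr(S\varphi^2)-\ip{\widehat W\varphi}\varphi$. Hence
\begin{equation}\label{eq:What}
 \ip{\widehat W\varphi}\varphi\le(1+\alpha^{-1})|\varphi|^2+2\tr(S\varphi^2)+\ip{\cN\varphi}\varphi.
\end{equation}
Since $\widehat Wg=0$, we conclude that
\begin{equation}\label{eq:y}
 0\le y(W)\le1+2|S|+1.001\,\alpha\le0.0211\,n.
\end{equation}
We estimate $\ip{Q(W)}W$ separately for $\alpha\ge2$ and $\alpha\le2$. In the first case, we use the test tensors associated with a four-frame, as in \cite{CGT,LiThree}.

\begin{lemma}\label{lem:large}
If $\alpha\ge2$, then $\ip{Q(W)}W\le0.95\,n|W|^2$.
\end{lemma}

\begin{proof}
Let $\omega$ be a unit two-form. There are orthonormal vectors $e_i,f_i$, $1\le i\le\lfloor n/2\rfloor$, such that $\omega=\sum_i\omega_ie_i\wedge f_i$, with $\omega_i\ge0$ and $\sum_i\omega_i^2=1$. Let $\Pi_i$ be the orthogonal projection onto the span of $e_i,f_i$, and put $A=\sum_i\omega_i\Pi_i$. Write $v\odot w=v\otimes w+w\otimes v$. The tensors
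\[
 \varphi_{ij}=\tfrac12(e_i\odot e_j+f_i\odot f_j),\qquad\psi_{ij}=\tfrac12(e_i\odot f_j-f_i\odot e_j)\qquad(i<j)
\]
are traceless and orthonormal, and $\varphi_{ij}^2=\psi_{ij}^2=\frac14(\Pi_i+\Pi_j)$. The first Bianchi identity gives
\[
 \ip{\widehat W\varphi_{ij}}{\varphi_{ij}}+\ip{\widehat W\psi_{ij}}{\psi_{ij}}=3W(e_i,f_i,e_j,f_j)-\tfrac12\ip{\widehat W\Pi_i}{\Pi_j}.
\]
Moreover, $\ip{\widehat W\Pi_i}{\Pi_i}=2W(e_i,f_i,e_i,f_i)$. Therefore
\[
 3\ip{W\omega}\omega=\tfrac12\ip{\widehat WA}A+\sum_i\omega_i^2\ip{\widehat W\Pi_i}{\Pi_i}
 +2\sum_{i<j}\omega_i\omega_j\bigl(\ip{\widehat W\varphi_{ij}}{\varphi_{ij}}+\ip{\widehat W\psi_{ij}}{\psi_{ij}}\bigr).
\]
Since $|A|^2=|\Pi_i|^2=2$, the first two terms sum to at most $3y(W)$. Put $\sigma_i=\ip S{\Pi_i}$, so that $\sum_i\sigma_i^2\le2|S|^2$. By \eqref{eq:What}, $2\omega_i\omega_j\le1$, and $\sum_i\omega_i\le\sqrt{n/2}$, the last term is at most
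\[
 2\sum_{i<j}\omega_i\omega_j\bigl(2(1+\alpha^{-1})+\sigma_i+\sigma_j\bigr)+\tr\cN\le(1+\alpha^{-1})n+2\sqrt n\,|S|+\tr\cN.
\]
Taking the maximum over $\omega$ and using \eqref{eq:spectral}, \eqref{eq:S}, and \eqref{eq:y}, we obtain
\begin{align*}
 \tfrac32\bigl(x(W)+y(W)\bigr)&\le3y(W)+\tfrac34n+\sqrt n\,|S|+\tfrac12\tr\cN\\
 &\le(0.0633+0.75+0.1005+0.0051)\,n<0.95\,n.
\end{align*}
Now apply \eqref{eq:cubic-bound}.
\end{proof}

For $\alpha$ close to one, we use instead the action of symmetric tensors on $W$ by derivations, as in the Bochner formulas of \cite{NPW,DF}. Set
\[
 (\varphi\cdot W)_{ijkl}=\varphi_{ia}W_{ajkl}+\varphi_{ja}W_{iakl}+\varphi_{ka}W_{ijal}+\varphi_{la}W_{ijka}.
\]
Let $\Omega$ be the self-adjoint operator on $\Sym^2(\R^n)$ with $\ip{\Omega\varphi}\varphi=|\varphi\cdot W|^2$. We also put $\check W_{ij}=\frac14W_{iabc}W_{jabc}$, and $\Sigma_B\varphi=B\varphi+\varphi B$ for symmetric $B$.

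\begin{lemma}\label{lem:Omega}
We have $0\le\Omega\le8|W|^2\Id$ and $|\check W|\le|W|^2/\sqrt2$. Moreover,
\begin{align}
 \tr(\widehat W\Omega)&=9\tr W^3-\tr\widehat W^3,\label{eq:Omega-W}\\
 \tr(\Sigma_B\Omega)&=2(n+2)\ip B{\check W}+2(\tr B)|W|^2.\label{eq:Omega-B}
\end{align}
\end{lemma}

\begin{proof}
As an operator on two-forms, $\varphi\cdot W$ is the anticommutator of $W$ and $2\varphi\wedge g$. The latter has operator norm at most $\sqrt2|\varphi|$, which gives the bound for $\Omega$. In any orthonormal basis, $\check W_{11}=\frac12\sum_a|W(e_1\wedge e_a)|^2\le\frac12|W|^2$. Since $\check W\ge0$ and $\tr\check W=|W|^2$, the bound for $|\check W|$ follows.

Expanding the square gives
\begin{equation}\label{eq:expand}
 |\varphi\cdot W|^2=4\varphi_{ik}\varphi_{jk}\check W_{ij}+\varphi_{ik}\varphi_{jl}Y_{ij,kl},\qquad
 Y_{ij,kl}=W_{ijab}W_{klab}+2W_{iajb}W_{kalb}.
\end{equation}
By the proof of Lemma~\ref{lem:cubic}, the map $A\mapsto(Y_{ij,kl}A_{kl})$ equals $6W^2$ on skew-symmetric matrices and $2\widehat W^2$ on symmetric matrices. Since $W$ is trace-free and the Bianchi identity gives $2W_{iajb}W_{jalb}=W_{ijab}W_{ljab}$, we also have
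\begin{equation}\label{eq:Y-traces}
 Y_{ii,kl}=Y_{ij,kk}=Y_{ij,jl}=Y_{ij,ki}=0.
\end{equation}

To compute $\tr(\widehat W\Omega)$, we replace $\varphi_{ik}\varphi_{jl}$ in \eqref{eq:expand} by the kernel $\frac12(W_{ijkl}+W_{ilkj})$ of $\widehat W$. The first term vanishes. The map $A\mapsto\bigl(\frac12(W_{ijkl}+W_{ilkj})A_{kl}\bigr)$ equals $\frac32W$ on skew-symmetric matrices and $-\frac12\widehat W$ on symmetric matrices. Pairing it with $Y$ proves \eqref{eq:Omega-W}. For \eqref{eq:Omega-B}, we substitute the kernel
\[
 \tfrac12(B_{ij}\delta_{kl}+B_{il}\delta_{kj}+\delta_{ij}B_{kl}+\delta_{il}B_{kj})
\]
of $\Sigma_B$. The second term in \eqref{eq:expand} vanishes by \eqref{eq:Y-traces}, and the first gives the stated expression.
\end{proof}

\begin{lemma}\label{lem:small}
If $1\le\alpha\le2$, then $\ip{Q(W)}W\le0.95\,n|W|^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:cubic} and \eqref{eq:Omega-W},
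\[
 \ip{Q(W)}W=\tfrac16\tr(\widehat W\Omega)+\tfrac23\tr\widehat W^3\le\tfrac16\tr(\widehat W\Omega)+2y(W)|W|^2.
\]
Let $P$ be the orthogonal projection onto $\Sym_0^2(\R^n)$, and extend $\cN$ by $\cN g=0$. Then \eqref{eq:What} reads
\[
 \widehat W\le(1+\alpha^{-1})P+P\Sigma_SP+\cN,\qquad P\Sigma_SP=\Sigma_S-\frac2n(g\otimes S+S\otimes g).
\]
Taking $B=g/2$ in \eqref{eq:Omega-B} gives $\tr(P\Omega)\le\tr\Omega=2(n+1)|W|^2$. Since $\ip{\Omega g}S=16\ip S{\check W}$, taking $B=S$ gives
\[
 \tr(P\Sigma_SP\,\Omega)=\left(2(n+2)-\frac{64}n\right)\ip S{\check W}\le\sqrt2\,(n+2)|S||W|^2.
\]
Finally, $\tr(\cN\Omega)\le8(\tr\cN)|W|^2$. We obtain
\[
 \ip{Q(W)}W\le\left[\frac{n+2}3\left(1+\frac1\alpha+\frac{|S|}{\sqrt2}\right)+\frac43\tr\cN+2y(W)\right]|W|^2.
\]
Now $|S|/\sqrt2\le0.72\sqrt\alpha\le0.36(1+\alpha)$, and the convex function $1+\alpha^{-1}+0.36(1+\alpha)$ is at most $2.72$ on $[1,2]$. By \eqref{eq:spectral} and \eqref{eq:y}, $\tr\cN\le2.01$ and $y(W)\le5.9$. The bracket is therefore at most $0.907\,n+17\le0.95\,n$.
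\end{proof}

\begin{proposition}\label{prop:Weyl}
Let $u=|W|^2$. If $R\in\cC_\alpha(1)$ is normalized, $|S|^2\le1.01\,\alpha$, and $|W|>0.15\,n$, then $\dot u(R)<0$.
\end{proposition}

\begin{proof}
Put $R'=I+2S\wedge g$. By \eqref{eq:RicQ}, $Q(W)$ has zero Ricci tensor, so $\ip{Q(R',W)}W=\ip{Q(W)}{R'}=0$. Formula \eqref{eq:diagonal}, in an eigenbasis of $S$, shows that $Q(R')$ and $(n-2)S\wedge S$ have the same Weyl part. Hence Lemmas~\ref{lem:large} and~\ref{lem:small}, together with \eqref{eq:S} and $\rho\ge0.998\,n$, give
\[
 \tfrac12\dot u=\ip{Q(W)}W+(n-2)\ip{S\wedge S}W-\rho|W|^2\le-0.048\,n|W|^2+0.0072\,n^2|W|.
\]
This is negative for $|W|>0.15\,n$.
\end{proof}

\section{Comparing the curvature tensor with the Ricci tensor}\label{sec:quotient}

We now study $\Psi=|R|^2/|\Ric|^2$. The cone condition is not used in this section. By \eqref{eq:RicQ},
\[
 \dot\Psi=\frac{2\cP}{|\Ric|^2},\qquad\cP=\ip{Q(R)}R-\Psi\,\ip{R*\Ric}{\Ric}.
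\]
Let $R$ be normalized with $p<n$, and define
\[
 \beta=\frac{n-1}{n-p},\qquad R_0=\beta\,h\wedge h,\qquad E=R-R_0,\qquad V=h^2-ph.
\]
Then $\tr V=0$, and \eqref{eq:wedge} gives
\begin{equation}\label{eq:RicE}
 \Ric(E)=(n-1)h-\beta(nh-h^2)=\beta V.
\end{equation}
If $V=0$, then $h/p$ is an orthogonal projection, of rank $m=n/p$. If also $E=0$, then $R$ is the curvature tensor of $S^m\times\R^{n-m}$ with a suitable radius. We need the further scalars
\[
 \gamma=\ip hV=\ip TV,\qquad\nu=\tfrac12\beta np\rho,\qquad\xi=\ip R{R_0}-\nu,\qquad\delta=\beta^2\bigl(p\gamma+\tfrac12|V|^2\bigr).
\]

\begin{lemma}\label{lem:identity}
We have
\begin{equation}\label{eq:identity}
\begin{aligned}
 \cP={}&-\rho|E|^2-\tfrac12\beta^2\rho|V|^2-\frac\rho\nu\,\xi\bigl(2\xi+\delta+|E|^2\bigr)\\
 &+\ip{Q(E)}{E+3\beta\,T\wedge T}+3\beta^2\ip{V\wedge V-2(TV)\wedge T}E\\
 &+\beta^3\Bigl(\tfrac12\gamma^2+\tfrac12\tr(h^2V^2)+(p-3)\tr(hV^2)+\tfrac32|V|^2\Bigr).
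\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $h_i$ and $V_i=h_i(h_i-p)$ be the eigenvalues of $h$ and $V$. By \eqref{eq:diagonal}, the eigenvalues of $Q(h\wedge h)$ are
\[
 h_ih_j(np+h_ih_j-h_i^2-h_j^2)=p(n-p)h_ih_j+V_iV_j-h_ih_j(V_i+V_j).
\]
Since $\beta p(n-p)=\rho$, we obtain $Q(R_0)=\rho R_0+\beta^2D$, where $D=V\wedge V-2(hV)\wedge h$. The symmetry of the trilinear form gives
\begin{equation}\label{eq:first}
 \ip{Q(R)}R=\ip{\rho R_0+\beta^2D}{R_0+3E}+\ip{Q(E)}{3R_0+E}.
\end{equation}

Next, $\tr h^4=|ph+V|^2=np^3+2p\gamma+|V|^2$, so that
\[
 |R_0|^2=\tfrac12\beta^2(n^2p^2-\tr h^4)=\nu-\delta,\qquad\ip{R_0}E=\xi+\delta,\qquad|R|^2=\nu+2\xi+\delta+|E|^2.
\]
By \eqref{eq:wedge},
\[
 \Psi\,\ip{R*\Ric}\Ric=|R|^2\,\frac{2\ip R{h\wedge h}}{np}=\rho|R|^2\left(1+\frac\xi\nu\right).
\]
Subtracting this from \eqref{eq:first}, the terms $\rho\nu$ and $3\rho\xi$ cancel, and
\begin{equation}\label{eq:second}
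 \cP=\rho\delta+\beta^2\ip D{R_0}-\rho|E|^2-\frac\rho\nu\,\xi(2\xi+\delta+|E|^2)+3\beta^2\ip DE+\ip{Q(E)}{3R_0+E}.
\end{equation}

We compute the terms involving $D$ and $R_0$. From $h^2=ph+V$, we get
\[
 \tr(h^2V)=p\gamma+|V|^2,\qquad\tr(h^4V)=p^2\tr(h^2V)+p\tr(hV^2)+\tr(h^2V^2).
\]
Consequently,
\begin{align*}
 \ip D{h\wedge h}&=\tfrac12\bigl(\gamma^2-\tr(h^2V^2)\bigr)-np\tr(h^2V)+\tr(h^4V)\\
 &=\tfrac12\gamma^2+\tfrac12\tr(h^2V^2)+p\tr(hV^2)-p(n-p)(p\gamma+|V|^2).
\end{align*}
The terms linear in $\gamma$ now cancel as well:
\[
 \rho\delta+\beta^2\ip D{R_0}=-\tfrac12\beta^2\rho|V|^2+\beta^3\bigl(\tfrac12\gamma^2+\tfrac12\tr(h^2V^2)+p\tr(hV^2)\bigr).
\]
Finally, we substitute $h=g+T$ and use \eqref{eq:wedge}, \eqref{eq:RicQ}, and \eqref{eq:RicE} to obtain
\begin{align*}
 \ip DE&=\ip{V\wedge V-2(hV)\wedge T}E-\beta\tr(hV^2),\\
 \ip{Q(E)}{R_0}&=\tfrac12\beta^3|V|^2+2\beta^2\ip{V\wedge T}E+\beta\ip{Q(E)}{T\wedge T}.
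\end{align*}
Inserting these three formulas into \eqref{eq:second} and using $hV-V=TV$ proves \eqref{eq:identity}.
\end{proof}

\begin{proposition}\label{prop:quotient}
Let $\cK_*$ be the set of normalized tensors with $|T|^2\le0.0101\,n$ and $|W|\le0.15\,n$. Then
\begin{enumerate}[label=(\roman*)]
\item $\Psi$ is admissible on $\cK_*$.
\item $\cP\le-\frac n5(|E|^2+|V|^2)$ on $\cK_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:norms},
\[
 |R|^2-\frac{|\Ric|^2}{n-2}=|W|^2-\frac{n^2(n-1)}{2(n-2)}<0
\]
on the compact set $\cK_*$. Hence $(n-2)\Psi\le1-c$ on $\cK_*$ for some $c>0$. If $\scal(Z)=0$, then $|\Ric(Z)|^2\le(n-2)|Z|^2$. Differentiating $\Psi|\Ric|^2=|R|^2$ twice gives
\[
 |\Ric|^2D^2\Psi[Z,Z]=2\bigl(|Z|^2-\Psi|\Ric(Z)|^2\bigr)-4D\Psi[Z]\ip\Ric{\Ric(Z)}\ge2c|Z|^2-C|D\Psi[Z]|\,|Z|.
\]
Young's inequality proves (i).

For (ii), the assumptions and $n\ge500$ give $|T|\le0.0045\,n$ and
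\[
 1\le p\le1.0101,\qquad1\le\beta\le1.0001,\qquad\rho\ge0.998\,n.
\]
From $\|h\|_\op\le1+|T|$, we get $\|h\|_\op\le0.0065\,n$ and $\|h\|_\op^2\le0.0211\,n$. Since $V=h(h-pg)$ and $|h-pg|^2=p|T|^2$, we have $|V|\le0.015\,n$. Also $\beta|T\wedge T|\le0.0072\,n$. The tensors $E$ and $W-\beta\,T\wedge T$ have the same Weyl part, so \eqref{eq:RicE} implies
\[
 |E|\le|W|+\beta|T\wedge T|+\frac{\beta|V|}{\sqrt{n-2}}\le0.16\,n.
\]

We estimate the last four terms of \eqref{eq:identity} in order. We have $\rho/\nu\le2/n$ and $|\delta|\le\beta^2(p|T|+\frac12|V|)|V|\le0.013\,n|V|$. Maximizing over $\xi$ gives
\[
 -\frac\rho\nu\,\xi(2\xi+\delta+|E|^2)\le\frac{(\delta+|E|^2)^2}{4n}\le\frac{\delta^2+|E|^4}{2n}\le0.001\,n|V|^2+0.013\,n|E|^2.
\]
By \eqref{eq:cubic-bound},
\[
 \ip{Q(E)}{E+3\beta\,T\wedge T}\le4.1\,(0.16+0.0216)\,n|E|^2\le0.745\,n|E|^2.
\]
The mixed term satisfies
\[
 3\beta^2\ip{V\wedge V-2(TV)\wedge T}E\le\frac{3\beta^2}{\sqrt2}\bigl(|V|+2|T|^2\bigr)|V||E|\le0.075\,n|V||E|.
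\]
The last line of \eqref{eq:identity} is at most
\[
 \beta^3\bigl(\tfrac12|T|^2+\tfrac12\|h\|_\op^2+2\|h\|_\op+\tfrac32\bigr)|V|^2\le0.032\,n|V|^2.
\]
Adding the two negative terms, we conclude that
\[
 \cP\le n\bigl(-0.24\,|E|^2-0.46\,|V|^2+0.075\,|V||E|\bigr)\le-\frac n5\bigl(|E|^2+|V|^2\bigr).\qedhere
\]
\end{proof}

\section{Ancient solutions under uniform pinching}\label{sec:ancient}

For $0\le\theta\le1$, let
\[
 \cK_\theta=\{R\in\cC_\alpha(\theta):\bl=1,\ |S|^2\le1.01\,\alpha,\ |W|\le0.15\,n\}.
\]
Since $|T|\le|S|$, this is a compact subset of $\cK_*$.

\begin{lemma}\label{lem:reduction}
Let $0\le\theta\le1$.
\begin{enumerate}[label=(\roman*)]
\item A complete ancient Ricci flow with curvature in $\cC_\alpha(\theta)$ takes values in $\cK_\theta$.
\item We have $\dot\Psi\le0$ on $\cK_\theta$. Equality implies that $R=I$, or that $\theta=1$ and $R$ is the normalized curvature tensor of $S^{n-1}\times\R$.
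\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:spectral}, the flow takes values in the compact set $\cC_\alpha(\theta)\cap\{\bl=1\}$. The functions $|S|^2$ and $|W|^2$ are convex on $\{\bl=1\}$. Propositions~\ref{prop:max} and~\ref{prop:Ricci} show that the flow takes values in the subset where $|S|^2\le1.01\,\alpha$. Applying Proposition~\ref{prop:max} on this subset, now with Proposition~\ref{prop:Weyl}, proves (i).

By Proposition~\ref{prop:quotient}(ii), $\dot\Psi\le0$ on $\cK_\theta$, and equality forces $E=0$ and $V=0$. Then $R$ is the curvature tensor of $S^m\times\R^{n-m}$, where $2\le m\le n$. Example~\ref{ex:cylinder} leaves only $m=n$, and $m=n-1$ when $\theta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:reduction}, the flow takes values in $\cK_\theta$, and $\dot\Psi<0$ on $\cK_\theta\setminus\{I\}$. The function $\Psi$ is admissible on $\cK_\theta$ by Proposition~\ref{prop:quotient}(i). We apply Proposition~\ref{prop:max} with $u_0=\Psi(I)=1/(2(n-1))$, and obtain $\Psi\le1/(2(n-1))$ wherever $R\ne0$. For a normalized tensor, however, \eqref{eq:norms} gives
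\[
 |R|^2-\frac{|\Ric|^2}{2(n-1)}=|W|^2+\frac{n(n-1)}{2(n-2)}|T|^2.
\]
Thus $R=\bl I$ everywhere, with $\bl\ge0$. By Schur's lemma, $\bl$ is constant on each time slice.
\end{proof}

\begin{corollary}
Let $0\le\theta<1$, and let $g(t)$, $t\in[0,t_*)$, be a nonflat maximal Ricci flow on a closed manifold $M^n$. If the curvature lies in $\cC_\alpha(\theta)$ at all times, then $g(t)$ converges after rescaling to a metric of constant positive curvature.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:spectral}, the scalar curvature is nonnegative and not identically zero, so $t_*<\infty$. Perelman's noncollapsing theorem \cite[Section~4]{Perelman} and Hamilton's compactness theorem \cite{Ham95} give a complete nonflat ancient blow-up limit. Its curvature lies in $\cC_\alpha(\theta)$, so it is a spherical space form by Theorem~\ref{thm:A}. Since the limit is compact, some $g(t)$ is strictly quarter-pinched, and the convergence theorem of \cite{BS} applies.
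\end{proof}

\section{Shrinking solitons at the cylindrical threshold}\label{sec:soliton}

Let $(M,g,f)$ be a complete gradient shrinking soliton, scaled so that $\Ric+\nabla^2f=\frac12g$, and put $\Delta_f=\Delta-\nabla_{\nabla f}$. Then
\begin{equation}\label{eq:soliton}
 \Delta_fR=R-2Q(R).
\end{equation}
We use three known results. The vector field $\nabla f$ is complete \cite{ZhangComplete}, so $g$ is a time slice of a complete self-similar ancient Ricci flow. The function $f$ grows quadratically, while the scalar curvature and the volume of balls grow at most polynomially \cite{CaoZhou}; in particular, $\int_M\scal^2e^{-f}\,d\mathrm{vol}<\infty$. Finally, a complete gradient shrinking soliton of dimension at least four with $W=0$ is a finite quotient of $\R^n$, $S^n$, or $S^{n-1}\times\R$ \cite{ZhangWeyl}; see also \cite{NW,PW}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may assume that $g$ is not flat. Lemma~\ref{lem:spectral} and the strong maximum principle for $\Delta_f\scal=\scal-2|\Ric|^2$ give $\bl>0$ everywhere. By Lemma~\ref{lem:reduction}(i), $R/\bl\in\cK_1$.

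By Proposition~\ref{prop:quotient}(i), there is $L>0$ such that $\phi=e^{L\Psi}$ satisfies $D^2\phi\ge0$ on $\cK_1$. Lemma~\ref{lem:reduction}(ii) gives $\dot\phi\le0$ there. We evaluate $\phi$, $\dot\phi$, and $\rho$ at $R/\bl$, and so regard them as bounded functions on $M$. Equations \eqref{eq:soliton} and \eqref{eq:homogeneous} give
\[
 \Delta_f(\bl\phi)\ge\bl\phi-2\bl^2(\rho\phi+\dot\phi),\qquad\Delta_f\bl=\bl-2\rho\bl^2.
\]
It follows that
\[
 e^f\operatorname{div}(\bl^2e^{-f}\nabla\phi)=\bl\,\Delta_f(\bl\phi)-\bl\phi\,\Delta_f\bl\ge-2\bl^3\dot\phi.
\]
The measure $d\mathfrak m=\bl^2e^{-f}d\mathrm{vol}$ is finite. Let $\eta$ be a compactly supported Lipschitz function which equals one on a ball of radius $r$ and satisfies $|\nabla\eta|\le1/r$. We multiply the last inequality by $\eta^2\phi e^{-f}$ and integrate by parts. Young's inequality yields
\[
 \int_M\eta^2\left(\tfrac12|\nabla\phi|^2-2\bl\phi\dot\phi\right)d\mathfrak m\le2\int_M\phi^2|\nabla\eta|^2\,d\mathfrak m\le\frac C{r^2}.
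\]
Both terms on the left are nonnegative. Letting $r\to\infty$, we obtain $\dot\Psi(R/\bl)=0$ on $M$. By Lemma~\ref{lem:reduction}(ii), the curvature tensor at each point is that of a round sphere or a round cylinder $S^{n-1}\times\R$. Hence $W=0$, and the classification recalled above proves (i). Flat space and the cylinder satisfy $\Lambda_\alpha=-\bl$ everywhere, which proves (ii).
\end{proof}

\appendix
\section{The examples}\label{app:examples}

\noindent\textit{Example~\ref{ex:cylinder}.} The curvature tensor of $S^m(1)\times\R^{n-m}$ is $\Pi\wedge\Pi$, where $\Pi$ is the projection onto the sphere factor. Thus
\[
 \Ro(\varphi,\varphi)=|\Pi\varphi\Pi|^2-\ip\Pi\varphi^2,\qquad\bl=\frac{m(m-1)}{n(n-1)}.
\]
The tensor $\Pi-\frac mng$ is an eigenvector with eigenvalue $-(m-1)(n-m)/n$. Traceless tensors on the sphere factor have eigenvalue one. Mixed tensors, and traceless tensors on the flat factor, have eigenvalue zero. There are at least $m(n-m)\ge n-1$ zero eigenvalues, so $\Lambda_\alpha=-(m-1)(n-m)/n$ for $1\le\alpha\le n$.

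\medskip
\noindent\textit{Example~\ref{ex:nonPIC}.} Let $R=I+2S\wedge g$, where $S$ is diagonal with eigenvalues
\[
 s_1=\dots=s_4=-\frac{51}{100},\qquad s_5=\dots=s_n=\frac{51}{25(n-4)}.
\]
Then $\bl=1$, and $\Ro$ is the restriction of the form $|\varphi|^2+2\tr(S\varphi^2)$ to traceless tensors. On $\Sym^2(\R^n)$, this form has eigenvalues $1+s_i+s_j$ for $i\le j$. Ten of them equal $-1/50$, and the others are positive. By interlacing, $\Lambda_\alpha\ge-1/5$ for every $\alpha$. On the other hand,
\[
 R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}=-\frac2{25}<0.
\]

\end{document}
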